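\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Kruskal--Katona type theorems]{A short proof of the
Kruskal--Katona type theorems for forests and quasi-forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog, Hibi, Murai, Trung and Zheng determined the $f$-vectors of
forests and quasi-forests, with and without the assumption of purity.
Their theorems are derived here from two direct counts of faces.
\end{abstract}

\maketitle

\section*{Introduction}

Forests (\cite{F}) and quasi-forests (\cite{Z}) are simplicial complexes
which can be taken apart one leaf at a time. The quasi-forests are
exactly the clique complexes of chordal graphs (\cite{HHZ}).
(A graph is chordal if it has no induced cycle of length at least $4$.)
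Herzog, Hibi, Murai, Trung and Zheng \cite{HHMTZ}, following earlier
studies by Eckhoff and by Kalai, described the $f$-vectors of both
classes in terms of a linear transform, now called the $b$-vector.
The vectors which occur are the positive ones, and in the pure case the
positive nondecreasing ones.

The proof in \cite{HHMTZ} sorts the sizes of the facets and the sizes of
their intersections into two lists. It proves inequalities between the
lists by induction, cancels common entries, recovers such lists from the
numerical condition, and then builds a forest by a recursion.
Goodarzi \cite{Goodarzi} gave another proof for chordal graphs, which
reduces to threshold graphs by algebraic shifting and also detects
connectivity. Montejano and N\'u\~nez-Betancourt \cite{MN} made this
reduction combinatorial by means of a special perfect elimination
ordering. Threshold graphs, however, do not suffice in the pure case
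(Remark \ref{credit}). Related formulas for face numbers are found in
\cite[Proposition 2.1]{BHYZ} and \cite[Theorem 1]{Froberg}.

Our aim is a short proof of both characterizations
(Theorems \ref{general} and \ref{pure}). It rests on two observations.
Along a leaf order, each facet adds $1$ to an interval of entries of the
$b$-vector. Conversely, the chains of a rooted forest form a forest in
the simplicial sense, whose $b$-vector lists the numbers of vertices on
the successive levels. There are no lists to compare, and neither
shifting nor the theory of chordal graphs is needed. The only outside
fact we use is the binomial theorem.
The statements are recalled in Section $1$ and proved in Section $2$.
In Section $3$, which is not needed for that proof, we recover
Goodarzi's refinement from the same count.

\section{Kruskal--Katona type conditions}

Let $\Delta$ be a finite simplicial complex of dimension $d-1 \geq 0$, so
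that its largest faces have $d$ vertices. Its $f$-vector is
$f(\Delta)=(f_0,\ldots,f_{d-1})$, where $f_{i-1}$ counts the faces with
$i$ vertices. The maximal faces are the {\em facets}, and $\Delta$ is
{\em pure} if every facet has $d$ vertices.

A member $F$ of a family of facets is a {\em leaf} of the family if
either it is the only member, or some member $G \neq F$ satisfies
$H \cap F \subset G \cap F$ for every member $H \neq F$. Such a $G$ is a
{\em branch} of $F$. We call $\Delta$ a {\em forest} if every nonempty
family of its facets has a leaf. We call $\Delta$ a {\em quasi-forest} if
it has a {\em leaf order}, that is, a listing $F_1,\ldots,F_s$ of its
facets in which each $F_j$ is a leaf of $\{F_1,\ldots,F_j\}$.

To a sequence $f=(f_0,\ldots,f_{d-1})$ of positive integers we attach
integers $c_0,\ldots,c_d$ and $b_1,\ldots,b_d$ by
\begin{equation}
\label{cb}
\sum_{i=0}^{d} c_i x^i = 1+\sum_{i=1}^{d} f_{i-1}(x-1)^i,
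\qquad
\sum_{i=1}^{d} b_i x^{i-1} = \sum_{i=1}^{d} f_{i-1}(x-1)^{i-1}.
\end{equation}
The sequence $(b_1,\ldots,b_d)$ determines $f$, as one sees on replacing
$x$ by $x+1$. When $f=f(\Delta)$, it is called the {\em $b$-vector} of
$\Delta$.

The following are Theorems 1.1 and 1.2 of \cite{HHMTZ}.

\begin{Theorem}
\label{general}
For a sequence $f=(f_0,\ldots,f_{d-1})$ of positive integers, these four
statements are equivalent:

(i) $f$ is the $f$-vector of a quasi-forest of dimension $d-1$;

(ii) $f$ is the $f$-vector of a forest of dimension $d-1$;

(iii) $c_k+\cdots+c_d>0$ for $1 \leq k \leq d$;

(iv) $b_k>0$ for $1 \leq k \leq d$.
\end{Theorem}

\begin{Theorem}
\label{pure}
For a sequence $f=(f_0,\ldots,f_{d-1})$ of positive integers, these four
statements are equivalent:

(i) $f$ is the $f$-vector of a pure quasi-forest of dimension $d-1$;

(ii) $f$ is the $f$-vector of a pure forest of dimension $d-1$;

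(iii) $c_k+\cdots+c_d>0$ for $1 \leq k \leq d$, and $c_k \leq 0$ for
$1 \leq k<d$;

(iv) $0<b_1 \leq b_2 \leq \cdots \leq b_d$.
\end{Theorem}

The two theorems will be obtained together from Lemmata \ref{necessary}
and \ref{sufficient}.

\section{$b$-vectors of forests and quasi-forests}

Give each nonempty face $F$ of $\Delta$ the weight $(x-1)^{|F|-1}$.
By (\ref{cb}), the total weight is $\sum_{k=1}^{d} b_k x^{k-1}$.
We add up weights by the binomial theorem, in the form
\begin{equation}
\label{binomial}
\sum_{S \subset T}(x-1)^{|S|}=x^{|T|}.
\end{equation}

\begin{Lemma}
\label{necessary}
The $b$-vector of a quasi-forest is positive. If the quasi-forest is
pure, then its $b$-vector is also nondecreasing.
\end{Lemma}

\begin{proof}
Let $F_1,\ldots,F_s$ be a leaf order. Put $E_1=\emptyset$, and for $j>1$
put $E_j=F_j \cap G_j$, where $G_j$ is a branch of $F_j$ in
$\{F_1,\ldots,F_j\}$. By the definition of a branch, a nonempty subset of
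$F_j$ lies in an earlier facet if and only if it lies in $E_j$.
So, by (\ref{binomial}), the nonempty faces which first appear in $F_j$
have total weight
\[
\frac{x^{|F_j|}-x^{|E_j|}}{x-1}=\sum_{|E_j|<k \leq |F_j|}x^{k-1}.
\]
Summing over $j$ gives
\begin{equation}
\label{interval}
b_k=\bigl|\{\, j : |E_j|<k \leq |F_j| \,\}\bigr|,
\qquad 1 \leq k \leq d.
\end{equation}

Given $k$, take the first facet $F_j$ with $|F_j| \geq k$. Since $E_j$ is
empty or lies in an earlier facet, $|E_j|<k$. Hence $b_k>0$.

In the pure case $k \leq |F_j|$ always holds, so
$b_k=|\{ j : |E_j|<k \}|$, which is nondecreasing in $k$.
\end{proof}

\begin{Lemma}
\label{sufficient}
Every sequence $(b_1,\ldots,b_d)$ of positive integers is the $b$-vector
of a forest of dimension $d-1$. If the sequence is nondecreasing, then
the forest can be chosen pure.
\end{Lemma}

\begin{proof}
Take disjoint sets $V_1,\ldots,V_d$, the {\em levels}, with $|V_k|=b_k$,
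and choose any maps
\[
V_1 \xleftarrow{\ p\ } V_2 \xleftarrow{\ p\ } \cdots
\xleftarrow{\ p\ } V_d.
\]
For $v \in V_k$ let $P_v=\{v,p(v),\ldots,p^{k-1}(v)\}$ be the path from
$v$ down to level $1$. Let $\Delta$ consist of all subsets of these
paths. Then $\dim \Delta=d-1$, and every facet is one of the paths.

The faces whose highest vertex is $v \in V_k$ are the sets
$\{v\} \cup S$ with $S \subset P_v \setminus \{v\}$.
By (\ref{binomial}) their total weight is $x^{k-1}$. Summing over $v$
shows that the $b$-vector of $\Delta$ is $(b_1,\ldots,b_d)$.

Let $F$ be any member of a family of at least two facets. Two paths which
share a vertex share everything below it. Hence the intersections of $F$
with the other members are bottom segments of the path $F$, possibly
empty, and so they are nested. A member giving the largest intersection
is a branch of $F$. Thus $\Delta$ is a forest.

If $b_1 \leq \cdots \leq b_d$, choose all the maps surjective. Then every
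path extends up to level $d$, and $\Delta$ is pure.
\end{proof}

\begin{proof}[Proof of Theorems \ref{general} and \ref{pure}]
Each step applies to both theorems.

((ii) $\Rightarrow$ (i))
Remove leaves one by one from the family of all facets of a forest.
Read backwards, the removed facets form a leaf order.

((i) $\Rightarrow$ (iv))
This is Lemma \ref{necessary}.

((iv) $\Rightarrow$ (ii))
This is Lemma \ref{sufficient}, since the $b$-vector determines the
$f$-vector.

((iii) $\Leftrightarrow$ (iv))
By (\ref{cb}), $\sum_{i=0}^{d} c_i x^i=1+(x-1)\sum_{i=1}^{d} b_i x^{i-1}$.
Thus $c_k=b_k-b_{k+1}$ for $1 \leq k<d$ and $c_d=b_d$. It follows that
$c_k+\cdots+c_d=b_k$ for $1 \leq k \leq d$, and that for $1 \leq k<d$ the
inequality $c_k \leq 0$ means $b_k \leq b_{k+1}$.
\end{proof}

\begin{Remark}
\label{credit}
Counting faces along a leaf order is the method of
\cite[Lemma 2.1(a)]{HHMTZ}, and the passage between (iii) and (iv) is
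also from that paper. The change in Lemma \ref{necessary} is to divide
each facet's contribution by $x-1$ before summing, so that no negative
term ever appears.

The complexes in Lemma \ref{sufficient} are the clique complexes of the
comparability graphs of rooted forests. These graphs are due to Wolk
\cite{Wolk} and are also known as trivially perfect graphs
(\cite{Golumbic}). A facet whose intersections with the other facets are
nested is a good leaf in the sense of \cite{HHTZ}.

If every map $p$ is constant, one gets the threshold graphs used in
\cite{Goodarzi}, and the sizes of the levels are Goodarzi's
interpretation of their $b$-vectors. Allowing arbitrary maps is what
settles the pure case by the same argument. It cannot be done with
threshold graphs alone: for $(b_1,b_2)=(2,2)$ one has $f=(4,2)$, and the
only pure complex with this $f$-vector consists of two disjoint edges,
which do not form a threshold graph.
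\end{Remark}

\section{Connectivity of quasi-forests}

As in \cite{Goodarzi}, a graph is {\em $k$-connected} if it has at least
$k$ vertices and stays connected whenever fewer than $k$ vertices are
deleted. The {\em graph} of a complex consists of its vertices and edges.
Formula (\ref{interval}) gives the following result of Goodarzi without
shifting.

\begin{Theorem}
\label{connected}
Let $\Delta$ be a quasi-forest of dimension $d-1$ and let
$1 \leq k \leq d$. The graph of $\Delta$ is $k$-connected if and only if
$b_1=\cdots=b_k=1$.
\end{Theorem}

\begin{proof}
We keep the notation of the proof of Lemma \ref{necessary}. If $s=1$,
both conditions hold. Let $s>1$ and $m=\min_{j>1}|E_j|$. Every facet has
more than $m$ vertices, because $E_j \subsetneq F_j$ for all $j$ and
$E_2 \subsetneq F_1$. By (\ref{interval}), $b_i=1$ for $1 \leq i \leq m$
and $b_{m+1}>1$. It remains to show that $m$ is the least size of a set
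$W$ of vertices whose deletion disconnects the graph.

If $|W|<m$, then each $F_j \setminus W$ is a clique which, for $j>1$,
meets an earlier one. So the graph stays connected.

Now let $W=E_j$, where $j>1$ and $|E_j|=m$. The sets $F_j \setminus W$
and $(F_1 \cup \cdots \cup F_{j-1}) \setminus W$ are nonempty and
disjoint. So deleting $W$ disconnects the graph of the complex generated
by $F_1,\ldots,F_j$. Each later facet $F_i$ meets the union of its
predecessors in $E_i$, which is already a clique, and therefore it cannot
join two components. Hence deleting $W$ disconnects the graph of
$\Delta$.
\end{proof}

Together with Theorem \ref{general} and the identification of
quasi-forests with clique complexes of chordal graphs, this yields the
description of the clique vectors of $k$-connected chordal graphs in
\cite[Theorem 1.1]{Goodarzi}. Together with Theorem \ref{pure} it yields
the pure analogue: for $1 \leq k \leq d$, the $b$-vectors of pure
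quasi-forests of dimension $d-1$ with $k$-connected graph are exactly the
integer sequences with
\[
1=b_1=\cdots=b_k \leq b_{k+1} \leq \cdots \leq b_d.
\]

\begin{thebibliography}{99}

\bibitem{BHYZ}
M. Bigdeli, J. Herzog, A. A. Yazdan Pour and R. Zaare-Nahandi,
Simplicial orders and chordality, arXiv:1602.02258.

\bibitem{F}
S. Faridi, The facet ideal of a simplicial complex,
{\em Manuscripta Math.} {\bf 109} (2002), 159--174.

\bibitem{Froberg}
R. Fr\"oberg, Betti numbers of fat forests and their Alexander dual,
arXiv:2105.12025.

\bibitem{Golumbic}
M. C. Golumbic, Trivially perfect graphs,
{\em Discrete Math.} {\bf 24} (1978), 105--107.

\bibitem{Goodarzi}
A. Goodarzi, Clique vectors of $k$-connected chordal graphs,
{\em J. Combin. Theory Ser. A} {\bf 132} (2015), 188--193;
arXiv:1403.6210.

\bibitem{HHMTZ}
J. Herzog, T. Hibi, S. Murai, N. V. Trung and X. Zheng,
Kruskal--Katona type theorems for clique complexes arising from chordal
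and strongly chordal graphs,
{\em Combinatorica} {\bf 28} (2008), 315--323; arXiv:math/0606477.

\bibitem{HHTZ}
J. Herzog, T. Hibi, N. V. Trung and X. Zheng,
Standard graded vertex cover algebras, cycles and leaves,
{\em Trans. Amer. Math. Soc.} {\bf 360} (2008), 6231--6249.

\bibitem{HHZ}
J. Herzog, T. Hibi and X. Zheng,
Dirac's theorem on chordal graphs and Alexander duality,
{\em European J. Combin.} {\bf 25} (2004), 949--960.

\bibitem{MN}
L. P. Montejano and L. N\'u\~nez-Betancourt,
$b$-vectors of chordal graphs, arXiv:1709.00474.

\bibitem{Wolk}
E. S. Wolk, The comparability graph of a tree,
{\em Proc. Amer. Math. Soc.} {\bf 13} (1962), 789--795.

\bibitem{Z}
X. Zheng, Resolutions of facet ideals,
{\em Comm. Algebra} {\bf 32} (2004), 2301--2324.

\end{thebibliography}

\end{document}
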